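\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}

\title{Heegaard genus of toroidal 3-manifolds and companion knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be obtained by gluing 3-manifolds $M_1$ and $M_2$ along an incompressible torus. Assuming that no Dehn filling of $M_2$ along this torus contains a nonseparating sphere ({\em e.g.}~$M_2$ is the exterior of a nontrivial knot in $S^3$), we show that the Heegaard genera satisfy $g(M) \geq g(M_1)-1$, and that $g(M) \geq g(M_1)$ unless $M_2$ is a knot exterior in $S^3$. If both pieces satisfy the assumption, then $2g(M) \geq g(M_1)+g(M_2)-1$. These bounds are sharp. As a corollary, the tunnel number of a satellite knot is at least that of its companion whenever the winding number is nonzero, and also for Whitehead doubles.
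\end{abstract}

\maketitle

\section{Introduction}

When 3-manifolds $M_1$ and $M_2$ are glued along an incompressible torus, amalgamation shows that the resulting manifold $M$ has Heegaard genus at most $g(M_1)+g(M_2)-1$, and for complicated gluings one expects equality (see {\em e.g.}~\cite{BSS} and \cite{Lackenby}). The genus can be much smaller, however. For each $n \geq 2$, Schultens and Weidmann \cite{SW} constructed an example with $g(M_1)=n+1$, $g(M_2)=n$ and $g(M) \leq n$, and they noted that it is not known how large such degeneration can be. The general lower bound of Schultens \cite{Schultens} is about one fifth of $g(M_1)+g(M_2)$. Schirmer \cite{Schirmer1}, \cite{Schirmer2} proved that $g(M) \geq g(M_1)-1$, but only when a minimal genus splitting of $M$ meets the torus and $M_2$ in a special way. Our aim is to obtain sharp bounds with no assumption on the splitting or on the gluing map.

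The best known instance of this problem asks whether a satellite knot $K$ with companion $J$ must satisfy $t(K) \geq t(J)$, where $t$ denotes tunnel number. Scharlemann and Schultens \cite[Theorem 7.8]{SS1} showed that $t(K) \geq \frac13 (t(J)+t(P))$, where $P$ is the pattern knot, and Li \cite{Li} showed that $t(K) \geq t(P)$. The inequality for the companion is known for connected sums \cite{Schirmer2} and for cables \cite{WZ}. Wang and Zou \cite{WZ} report that Li announced it for all satellites in 2015, but we know of no written proof.

Say that $M_i$ has {\em Property R} if no Dehn filling of $M_i$ along the gluing torus contains a nonseparating 2-sphere. By a theorem of Gabai \cite{Gabai}, the exterior of any nontrivial knot in $S^3$ has this property. Our results are as follows.

\begin{theorem}
\label{MainTheorem}
Let $M = M_1 \cup_T M_2$ be a compact, orientable, irreducible 3-manifold with empty or toroidal boundary, where $T$ is a separating incompressible torus. If $M_2$ has Property R, then
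$$g(M) \geq g(M_1)-1.$$
If in addition $M_2$ is not the exterior of a knot in $S^3$, then $g(M) \geq g(M_1)$.
\end{theorem}

In particular, any manifold obtained by gluing the exteriors of two nontrivial knots $K_1, K_2 \subset S^3$ has genus at least $\max\{t(K_1),t(K_2)\}$. When the theorem applies on both sides of $T$, the loss of one cannot occur twice.

\begin{corollary}
\label{SumBound}
Let $M = M_1 \cup_T M_2$ be as above. If $M_1$ and $M_2$ both have Property R, then
$$g(M) \geq \tfrac12 \big(g(M_1)+g(M_2)-1\big).$$
For every $n \geq 2$, the example of Schultens and Weidmann attains equality here and in the first inequality of Theorem~\ref{MainTheorem}.
\end{corollary}

This settles the degeneration problem for pieces with Property R. For satellite knots we obtain:

\begin{corollary}
\label{Satellite}
Let $V \subset S^3$ be a solid torus whose core is a nontrivial knot $J$, and let $K$ be a knot in $V$. If $K$ does not lie in a ball in the double $S^1 \times S^2$ of $V$, then $t(K) \geq t(J)$. In particular, $t(K) \geq t(J)$ if $K$ has nonzero winding number in $V$, or if $K$ is a twisted or untwisted Whitehead double of $J$.
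\end{corollary}

Equality holds for certain cables \cite[Example 1.1]{WZ}. The patterns which do lie in a ball in the double all have winding number zero, and we make no claim about them.

The starting point of the proof is an idea of Derby-Talbot \cite[Lemma 4.6]{DT}: the annuli in which $T$ meets a handlebody can be ordered so that each, in its turn, has a spanning disk on one side of $T$. (A version for compression bodies appears in \cite{Li}.) We use this ordering to encode a minimal genus splitting by a Morse function whose restriction to $T$ has only critical circles. We then replace $M_2$ by a solid torus and drill out its core. This strategy is due to Schirmer and was developed further by Li \cite{Li}; when all level surfaces in $M_2$ separate, the first inequality of Theorem~\ref{MainTheorem} is essentially Schirmer's. The new ingredient is a regluing of the level surfaces of $M_2$ which turns their genus into $S^1 \times S^2$ summands. Haken's theorem converts each summand into a saving of one in Heegaard genus. These savings pay both for drilling the core and for eliminating nonseparating level surfaces.

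\section{Definitions}

Except for the pieces into which we cut them, all 3-manifolds are compact, connected and orientable, with boundary a possibly empty union of tori. We write $E(L)$ for the exterior of a knot $L$.

\begin{definition}
The {\em Heegaard genus} $g(X)$ is the least genus of a surface which splits $X$ into two compression bodies, the components of $\partial X$ being distributed between them in any way. The {\em tunnel number} of a knot $K \subset S^3$ is $t(K)=g(E(K))-1$.
\end{definition}

\noindent By Haken's theorem \cite{Haken} (see \cite{CG} for manifolds with boundary), Heegaard genus is additive under connected sum.

\begin{definition}
A Morse function $f$ on $X$ is always assumed to be locally constant on $\partial X$ and to have no critical points there. If $f$ has $n_i$ critical points of index $i$, its {\em complexity} is
$$c(f)=n_1+n_2-n_0-n_3.$$
\end{definition}

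\begin{lemma}
\label{count}
Let $f$ be a Morse function on $X$.
\begin{enumerate}
\item We have $2g(X)-2 \leq c(f)$.
\item If $\rho$ is a simple closed curve in a regular level surface in the interior of $X$, then $E(\rho)$ has a Morse function of complexity $c(f)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), arrange the handles given by $f$ in order of index. The surface $S$ between the 1-handles and the 2-handles is a Heegaard surface. Since $\partial X$ consists of tori, $\chi(S)=2(n_0-n_1)=2(n_3-n_2)$, and so $-\chi(S)=c(f)$.

For (2), let $S \times [0,1]$ be a product neighborhood of the level surface, with $\rho$ at height $1/2$. The exterior of $\rho$ in this product is built from $S \times [0,1/4]$ and a collar of the new boundary torus by attaching two handles. The first is a 1-handle along a vertical arc below $\rho$. The second is a 2-handle whose core is the vertical annulus below $\rho$, cut open along that arc.
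\end{proof}

\begin{definition}
Let $L$ be a knot in a closed 3-manifold $Y$. A {\em presentation} of $(Y,L)$ is a Morse function $h$ on $Y$ with distinct critical values such that every critical point of $h|L$ is a critical point of $h$, and such that near each critical point $v \in L$ there are coordinates in which $L$ is the $x_3$-axis and
$$h = h(v)+\varepsilon(x_1^2+x_2^2)+\delta x_3^2, \qquad \varepsilon,\delta \in \{\pm 1\}.$$
We write $c(h,L)$ for the complexity of $h$ computed using only the critical points not on $L$. Two presentations have the same {\em profile} if there is a diffeomorphism between their knots which preserves heights and the Morse indices of critical points.
\end{definition}

\noindent The arcs of $L$ through critical points of index 1 or 2 correspond to the ghost arcs of Taylor and Tomova \cite{TT}.

\begin{definition}
\label{graph}
The {\em graph} $\Gamma$ of a presentation $h$ is obtained from $Y$ by collapsing each component of each level set to a point. Its vertices are the critical points of $h$. Each edge $e$ corresponds to a family of parallel closed surfaces. We choose one of these, $S_e$, and call its genus $\gamma(e)$ the {\em genus} of $e$. The points of $S_e \cap L$ are {\em punctures}, and $L$ {\em meets} $e$ if there are any.
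\end{definition}

The surfaces $S_e$ cut $Y$ into pieces, one for each vertex $v$. There are three kinds.
\begin{enumerate}
\item[(V1)] The vertex has valence one and index 0 or 3. The piece is a ball. It meets $L$ in an unknotted arc if $v \in L$, and misses $L$ otherwise.
\item[(V2)] The vertex has valence two. One edge lies above $v$ and one below, and their genera differ by one. The edge of larger genus is the {\em waist} and the other is the {\em leg}.
\item[(V3)] The vertex has valence three. One edge, the {\em waist}, lies above or below $v$, and the two {\em legs} lie on the other side. The genus of the waist is the sum of the genera of the legs.
\end{enumerate}
In (V2) and (V3), the index is 1 if the legs lie below $v$ and 2 if they lie above. The piece is obtained from a collar of the waist surface by attaching a 2-handle, or dually from collars of the leg surfaces by attaching a 1-handle. It meets $L$ in vertical arcs running from the waist to the legs. If $v \in L$, there is one further arc, which runs through the cocore of the 2-handle and has both ends on leg surfaces.

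\begin{remark}
\label{build}
We will produce new presentations in two ways. First, we can cut $Y$ along some $S_e$ and {\em reglue} by an orientation preserving diffeomorphism which is the identity near the punctures. This changes $(Y,L)$ but preserves the graph, the profile and $c(h,L)$. Second, suppose we are given a connected graph with heights, genera and a closed path for the knot, obeying the rules above. Gluing together the corresponding pieces, with punctures matched as the path prescribes, gives a presentation with that graph.
\end{remark}

\section{Replacements}

Here we explain how a presentation of an unknot yields a bound on $g(M_1)$. Let $M=M_1 \cup_T M_2$.

\begin{definition}
A Morse function $f$ on $M$ is {\em adapted} to $T$ if it has no critical points on $T$, and $T$ has coordinates $(x,y) \in S^1 \times S^1$ in which $f|T=a(y)$ for a Morse function $a$ on the circle. The {\em slope} $r$ of $f$ is the slope of the circles on which $y$ is constant.
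\end{definition}

An adapted function gives a presentation as follows. Attach a solid torus $N=D^2 \times S^1$ to $M_2$ along $T$ with meridian $r$, and let $L$ be its core. Along each critical circle of $f|T$, the derivative of $f$ in the direction pointing into $M_2$ is nonzero. Choose a smooth function $b(y)$ which, near each critical point of $a$, is constant and equal to the sign of this derivative. For small $\eta>0$, extend $f|M_2$ over $N$ by
$$h(z,y)=a(y)+\eta\, b(y)(|z|^2-1), \qquad (z,y) \in D^2 \times S^1.$$
By the choice of signs, this can be smoothed along $T$, inside $N$, without creating critical points. Thus $h$ has one critical point in $N$ for each critical circle of $f|T$, and it lies on $L$.

Next fill any other boundary tori of $M_2$ with solid tori. Extend $h$ over each with two critical points, of indices 0 and 1 or of indices 2 and 3. After a small perturbation to separate critical values, $h$ is a presentation of $L$ in a closed manifold $Y$, and $c(h,L)=c(f|M_2)$. We call $h$ the {\em presentation associated to $M_2$}.

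\begin{lemma}[The Replacement Lemma]
\label{Replacement}
Let $f$ be adapted to $T$ with slope $r$, and let $h$ be the presentation associated to $M_2$. Let $h'$ be a presentation of a pair $(Y',L')$ with the same profile as $h$.
\begin{enumerate}
\item There is a manifold $M'=M_1 \cup_T E(L')$, in which the meridian of $L'$ has slope $r$, and a Morse function $f'$ on $M'$ with
$$c(f')=c(f)-c(h,L)+c(h',L').$$
It agrees with $f$ on $M_1$, and with $h'$ outside an arbitrarily small neighborhood of $L'$.
\item If $L'$ is the unknot in a connected sum of $k \geq 0$ copies of $S^1 \times S^2$, then
$$2g(M_1)-2 \leq c(f)-c(h,L)+c(h',L')+2-2k.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since the profiles agree, there are small tubular neighborhoods $N_0 \subset N$ of $L$ and $N_0'$ of $L'$, and a diffeomorphism $N_0 \to N_0'$ carrying $h$ to $h'$. Indeed, near critical points it is given by the coordinates in the definition of a presentation. Along the monotone arcs between them, both neighborhoods are products of a level disk with an interval. Use this diffeomorphism to form
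$$M'=M_1 \cup \overline{N-N_0} \cup \overline{Y'-N_0'}.$$
The functions $f$, $h$ and $h'$ on the three parts fit together, after smoothing along $T$, to a Morse function $f'$. The middle part is a collar containing no critical points. This proves (1).

In (2), $E(L')$ is the connected sum of a solid torus $W$ and $k$ copies of $S^1 \times S^2$. Let $\rho \subset T$ be a curve of slope $r$ at a regular level of $f'$. It is a meridian of $L'$, hence a longitude of $W$, and so it is isotopic to the core of $W$. Its exterior in $M'$ is therefore the connected sum of $M_1$ and $k$ copies of $S^1 \times S^2$, which has genus $g(M_1)+k$. By Lemma~\ref{count}, $2(g(M_1)+k)-2 \leq c(f')+2$.
\end{proof}

It remains to find an adapted function of least possible complexity, and to build a good presentation of an unknot with a prescribed profile. The next two sections carry out these tasks.

\section{Annuli in compression bodies}

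An annulus in a compression body $C$ is {\em vertical} if it has one boundary component on each of $\partial_+C$ and $\partial_-C$, and {\em returning} if both lie on $\partial_+C$. A {\em spanning disk} for a returning annulus $A$ is a disk whose boundary consists of an essential arc of $A$ and an arc of $\partial_+C$. The following lemma turns the ordering of annuli by spanning disks \cite{DT} into a Morse function.

\begin{lemma}
\label{ordering}
Let $C$ be a disjoint union of compression bodies, and let $\cA \subset C$ be a disjoint union of incompressible annuli, each vertical or returning. Then there is a Morse function on $C$, minimal on $\partial_-C$ and maximal on $\partial_+C$, whose critical points have index 0 or 1 and miss $\cA$, and whose restriction to $\cA$ has the following form. It has no critical points on vertical annuli, and on each returning annulus its critical set is one essential, nondegenerate circle of minima.
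\end{lemma}

\begin{proof}
Consider systems $\Delta$ of disjoint disks, with boundary in $\partial_+C$, which cut $C$ into $\partial_-C \times I$ and balls. Choose one meeting $\cA$ in as few components as possible. There are no circles of intersection, since $\cA$ is incompressible and $C$ is irreducible. No arc of intersection is inessential in $\cA$, since surgery of $\Delta$ along an outermost such arc would give a system with fewer intersections. So $\Delta \cap \cA$ consists of essential arcs in returning annuli.

We induct on the number of returning annuli. If there are none, then $\cA$ misses $\Delta$ and lies in $\partial_-C \times I$. The product structure can be chosen so that $\cA$ is a union of $I$-fibers \cite[Section 3]{Waldhausen}. Attaching the balls as 0-handles and the neighborhoods of the disks as 1-handles gives the required function.

Otherwise, some returning annulus $A$ has a spanning disk $E$ whose interior misses $\cA$. If $\Delta$ meets $\cA$, take the disk cut from $\Delta$ by an outermost arc. If not, the returning annuli lie in $\partial_-C \times I$ and are boundary parallel there \cite[Section 3]{Waldhausen}, and an innermost one has such a disk.

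In $C$ cut along $\cA$, let $U$ be a regular neighborhood of the union of $E$ and the copy of $A$ that it meets. The frontier of $U$ is a disk $D$, disjoint from $\cA$, with boundary in $\partial_+C$. Cutting $C$ along $D$ gives a union of compression bodies $C_1$, in which $A$ is parallel to $\partial_+C_1$ across $U$. Hence $\partial_+C_1$ has a collar which contains $A$ as a boundary parallel annulus and meets the rest of $\cA$ in $I$-fibers.

Apply the inductive hypothesis to the complement of this collar. Extend the resulting function over the collar, without critical points, so that it has one circle of minima on $A$. Finally, extend it over the 1-handle dual to $D$.
\end{proof}

\begin{lemma}
\label{adapted}
If $M$ is irreducible and $T \subset M$ is an incompressible torus, then there is a Morse function $f$ adapted to $T$ with $c(f)=2g(M)-2$.
\end{lemma}

\begin{proof}
By \cite{ST}, a minimal genus splitting of $M$ can be untelescoped to a generalized Heegaard splitting whose thin surfaces are incompressible and whose thick surfaces are strongly irreducible. These surfaces cut $M$ into compression bodies, and
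$$\sum_{\text{thin } F} \chi(F)-\sum_{\text{thick } S}\chi(S)=2g(M)-2.$$
By \cite[Lemma 3.3 and Remark 3.4]{BSS} (see also \cite[Lemma 2.1]{Li}), $T$ can be isotoped to meet the thick and thin surfaces transversely in a possibly empty set of curves essential in $T$. Choose such a position with fewest curves.

Suppose there is at least one curve. Then $T$ meets each compression body $C$ in incompressible annuli. An annulus with both boundary components on $\partial_-C$ would miss a suitable system $\Delta$, and so would be parallel into $\partial_-C$. Pushing an innermost such annulus across the thin surface would remove two curves. Hence all annuli are vertical or returning.

Assign heights to the thick and thin surfaces in the order given by the splitting. Apply Lemma~\ref{ordering} to each compression body, turning the function upside down on the upper ones and rescaling to match the heights. This gives a function $f$ adapted to $T$. Each compression body $C$ contributes $\frac12(\chi(\partial_-C)-\chi(\partial_+C))$ to its complexity, so $c(f)=2g(M)-2$.

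If there are no curves, then $T$ is parallel to a component of some $\partial_-C$. Construct $f$ as above with $\cA$ empty. We may take $T$ to be a level surface, with a neighborhood $S^1 \times S^1 \times I$ on which $f$ is the last coordinate. Now isotope $T$ to the graph of a small Morse function of the second coordinate.
\end{proof}

\section{Regluing level surfaces}

This section concerns presentations only. We first unknot a presentation whose graph is a tree, and then show how to remove cycles. (For a related use of the tree of level surfaces in re-embedding arguments, see \cite{SS2}.)

\begin{definition}
A pair $(H,\tau)$ is {\em standard with $k$ summands} if it is the connected sum of $k$ copies of $S^1 \times S^2$ and a handlebody in which $\tau$ is obtained by pushing inward a system of disjoint arcs of the boundary. These arcs are called {\em shadows}. A {\em diagram} for $(H,\tau)$ consists of the shadows together with a system of {\em meridians}, disjoint from them, which bound disks cutting the handlebody into a single ball.
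\end{definition}

\begin{definition}
Suppose the graph $\Gamma$ of a presentation is a tree, and fix an edge $e_0$ which $L$ meets, called the {\em root}. For each vertex $v$, let $e(v)$ be the edge at $v$ which leads toward the root. (At the endpoints of $e_0$ this is $e_0$ itself.) The {\em weight} $w(v)$ is defined as follows.
\begin{itemize}
\item If $v$ has valence two, $v \notin L$, and $e(v)$ is the leg, then $w(v)=1$.
\item If $v$ has valence three and $e(v)$ is a leg, then $w(v)$ is the genus of the other leg.
\item In all other cases $w(v)=0$.
\end{itemize}
Set $k(h,e_0)=\gamma(e_0)+\sum_v w(v)$.
\end{definition}

\begin{lemma}
\label{tree}
Let $h$ be a presentation whose graph is a tree with root $e_0$. After regluing along the surfaces $S_e$, it becomes a presentation of the unknot in a connected sum of $k(h,e_0)$ copies of $S^1 \times S^2$.
\end{lemma}

\begin{proof}
Let $Y_v$ be the side of $S_{e(v)}$ containing $v$, and let $\tau_v=L \cap Y_v$. Since $L$ meets the root, $\tau_v$ has no closed component. Working from the leaves toward the root, we reglue inside $Y_v$ so that $(Y_v,\tau_v)$ becomes standard, with number of summands equal to the total weight of the vertices in $Y_v$. There is nothing to do at a vertex of valence one. There are three other cases.

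\medskip
\noindent {\em Case 1: $e(v)$ is the waist.} Here $Y_v$ is obtained from one or two standard pairs by attaching a 1-handle. If $v \notin L$, we move the shadows off the feet of the handle, and the result is standard. If $v \in L$, the core of the handle joins two arcs, which are distinct because $\tau_v$ has no closed component. Joining their shadows by an arc along the handle gives a shadow for the new arc. Again the result is standard.

\medskip
\noindent {\em Case 2: $v$ has valence two and $e(v)$ is the leg.} Here $Y_v$ is obtained from a standard pair $(H,\tau)$ by attaching a 2-handle along a nonseparating curve. By regluing along $\partial H$ we may make this any nonseparating curve missing the punctures. Write $H$ as a boundary connected sum in which one factor is a solid torus disjoint from $\tau$ and its shadows.

If $v \notin L$, attach the handle along a meridian of this solid torus. The result is standard with one more summand. If $v \in L$, attach it along a longitude. The solid torus and the handle then form a ball in which the cocore is an unknotted arc, so the result is standard with no new summand.

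\medskip
\noindent {\em Case 3: $v$ has valence three and $e(v)$ is a leg.} Let $(H,\tau)$ and $(H',\tau')$ be the standard pairs beyond the waist and beyond the other leg. Their boundaries have genera $p \geq q=w(v)$. The 2-handle at $v$ meets $\partial H'$ in a disk $D$, which contains one puncture if $v \in L$ and none otherwise. Absorbing the handle into $H'$, we see that $Y_v$ is obtained by gluing $H'$ to $H$ along the subsurface $Q=\overline{\partial H'-D}$.

Choose a diagram for $(H',\tau')$ which lies in $Q$, apart from the shadow of the arc ending in $D$, if there is one. Denote its meridians by $m_1',\ldots,m_q'$, and its other shadows by $a_j'$. Apart from its summands, $H'$ is $Q \times I$ with 2-handles attached along the $m_i'$. In this description the arc ending in $D$ is an $I$-fiber, and the other arcs are the $a_j'$ pushed into $Q \times I$. Thus $Y_v$ is obtained from $H$ by adding an outer collar, attaching 2-handles along the $m_i'$, and adding the summands of $H'$. The arcs of $\tau$ are continued through the collar by $I$-fibers and by pushed-out copies of the $a_j'$.

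Now fix a diagram for $(H,\tau)$, with shadows $a_i$ and meridians $m_1,\ldots,m_p$. Choose arcs $b_j \subset \partial H$ missing the meridians, with $b_j$ having the same endpoints as $a_j'$, so that all of the arcs $a_i$ and $b_j$ have disjoint interiors. They can be chosen one at a time. Indeed, since $\tau_v$ has no closed component, the arcs drawn at any stage form disjoint embedded paths, and the complement of these paths and the meridians is connected.

The two systems $\{a_j'\} \cup \{m_1',\ldots,m_q'\}$ and $\{b_j\} \cup \{m_1,\ldots,m_q\}$ both have connected complement in $\partial H$. By the classification of surfaces, some orientation preserving diffeomorphism fixing the punctures carries the first to the second. Reglue along $\partial H$ accordingly. The paths formed by the $a_i$ and $b_j$ are now shadows for $\tau_v$. The 2-handles are attached along $q$ meridians of $H$, and each creates an $S^1 \times S^2$ summand. So $(Y_v,\tau_v)$ is standard with $q$ new summands.

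\medskip
Finally, $S_{e_0}$ separates two standard pairs. The shadows $a_i$ of the first lie in a disk of $S_{e_0}$ missing its meridians. Choose arcs $b_j$ in this disk as in Case 3, with the same endpoints as the shadows of the second pair. Since $L$ is connected, only the last arc closes up a path, and the union of all the arcs is a simple closed curve in the disk. Reglue along $S_{e_0}$ so that the shadows of the second pair become the $b_j$ and its meridians become those of the first. This creates $\gamma(e_0)$ more summands, and the knot is isotopic to a simple closed curve in a disk.
\end{proof}

\begin{lemma}
\label{cycles}
Let $h$ be a presentation of $(Y,L)$ whose graph $\Gamma$ contains a cycle. Suppose that every edge lying on a cycle has positive genus. Then there is a presentation $h_1$ of some pair $(Y_1,L_1)$, with the same profile as $h$, whose graph is a tree with a root $e_0$ satisfying
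$$c(h_1,L_1)-2k(h_1,e_0) \leq c(h,L)-2.$$
\end{lemma}

\begin{proof}
By Remark~\ref{build}, it is enough to describe the new graph. A {\em block} is a component of the union of all cycles in $\Gamma$. Collapsing each block to a point turns $\Gamma$ into a tree, and every vertex of a block has at least two of its edges in that block.

Let $B$ be a block. For each regular value $t$, set
$$\sigma(t)=\sum (\gamma(e)-1),$$
where the sum is over the edges of $B$ at height $t$. By hypothesis, $\sigma(t) \geq 0$. We replace $B$ by a single monotone path $Z$, running from just below the lowest vertex of $B$ to just above the highest. At height $t$, the path $Z$ has genus $\sigma(t)$ and carries all strands of the knot that $B$ carried at that height. At a vertex $v$ of $B$ we proceed as follows. In each case $v$ keeps its height and index, and lies on the new knot exactly when it lay on $L$.

\begin{enumerate}
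\item[(a)] Suppose all edges at $v$ lie in $B$. Whether $v$ has valence two or three, $\sigma$ is larger by one on the waist side of $v$. So $v$ becomes a vertex of valence two on $Z$.

\item[(b)] Suppose the waist and one leg lie in $B$, but the other leg $e$ does not. Then $\sigma$ is larger by $\gamma(e)$ on the waist side. So $v$ becomes a vertex of valence three on $Z$, with $e$ as a leg.

\item[(c)] Suppose both legs lie in $B$, but the waist $e$ does not. We call $v$ a {\em turn}. Assume that the legs lie below $v$; the other case is the same upside down. If $\sigma=s$ just above $v$, then $\sigma=s+\gamma(e)-2$ just below, and $\gamma(e) \geq 2$. Make $v$ a vertex of valence two on $Z$, immediately above which $Z$ has genus $s+\gamma(e)-1$. Just above $v$, insert a vertex $v'$ of valence three. Its legs go upward, and are the continuation of $Z$, of genus $s$, and a short edge of genus $\gamma(e)-1$. Join the top of the short edge to $e$ by a vertex $v''$ of valence two. Neither $v'$ nor $v''$ lies on the knot. The strands which ran into $e$ now reach it through the short edge.
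\end{enumerate}

The highest and lowest vertices of $B$ are turns. At its two ends, therefore, $Z$ has genus zero and carries no strands. Close off each end with a vertex of valence one.

Doing this for every block gives a tree, and does not change the profile. If $B$ has $n_B$ turns, then
$$c(h_1,L_1)=c(h,L)+\sum_B (2n_B-2).$$
So it suffices to find a root with $k(h_1,e_0) \geq 1+\sum_B (n_B-1)$.

We will take $e_0$ to be an edge of some $Z$ or an edge of $\Gamma$ lying in no block. Call a turn {\em exceptional} if $e_0$ is its original waist $e$ or lies beyond $e$. Each block has at most one exceptional turn. If a turn $v$ is not exceptional, then the short edge, which is the leg of $v''$, leads toward the root, and so $w(v'')=1$. These vertices contribute at least $\sum_B (n_B-1)$ to $k(h_1,e_0)$, and we need one more unit.

If $L$ meets an edge of some block, choose the root on the corresponding path $Z$. That block then has no exceptional turn, which supplies the extra unit.

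If $L$ meets no edge of any block, choose as root any edge that $L$ meets. In this case no turn lies on the knot. In any block, at least one of the highest and lowest turns is not exceptional. That turn $v$ has become a vertex of valence two whose leg leads toward the root. Hence $w(v)=1$, which again supplies the extra unit.
\end{proof}

\section{Proof of the main theorem}

\subsection{Proof of Theorem~\ref{MainTheorem}}

We prove a more precise statement, which will also give Corollary~\ref{SumBound}.

\begin{proposition}
\label{precise}
Under the hypotheses of Theorem~\ref{MainTheorem}, let $f$ be adapted to $T$ with $c(f)=2g(M)-2$, and let $\Gamma$ be the graph of the presentation $h$ associated to $M_2$. Then $g(M_1) \leq g(M)+1$. If equality holds, then $\Gamma$ is a tree all of whose edges have genus zero.
\end{proposition}

\begin{proof}
Suppose first that $\Gamma$ contains a cycle. If $e$ lies on a cycle, then $S_e$ is nonseparating in $Y$. The level surfaces in the solid tori attached to $\partial M_2-T$ are all separating. So $S_e$ lies in the Dehn filling $M_2 \cup N$, and is nonseparating there. By Property R, $\gamma(e) \geq 1$. Apply Lemma~\ref{cycles}, then Lemma~\ref{tree}, and then the Replacement Lemma. This gives
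$$2g(M_1)-2 \leq c(f)-c(h,L)+c(h_1,L_1)+2-2k(h_1,e_0) \leq c(f),$$
and hence $g(M_1) \leq g(M)$.

Now suppose that $\Gamma$ is a tree. Among the edges that $L$ meets, choose a root $e_0$ of largest genus, and set $k=k(h,e_0)$. Lemma~\ref{tree} and the Replacement Lemma give
$$g(M_1) \leq g(M)+1-k.$$
It remains to show that $g(M_1) \leq g(M)$ when $k=0$ and some edge has positive genus.

Since $k=0$, all weights vanish and every edge that $L$ meets has genus zero. Let $e$ be an edge of positive genus as close to the root as possible, and let $v$ be its endpoint nearer the root. Then $e(v)$ has genus zero, so it is a leg of $v$. If $v$ had valence three, its other leg would have positive genus, contrary to $w(v)=0$. So $v$ has valence two, and $w(v)=0$ forces $v \in L$. Moreover $S_e$ is a torus, and the part $H$ of $Y$ beyond it misses $L$.

Reglue as in Lemma~\ref{tree} to obtain a presentation $h'$ of the unknot $L' \subset S^3$. After regluing, $H$ is a solid torus. By Case 2 of that proof, a longitude of $H$ bounds the core of a 2-handle whose cocore lies in $L'$. The core of $H$ is therefore isotopic in $E(L')$ to a meridian of $L'$, and so to the core of the solid torus $E(L')$.

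Form $M'$ and $f'$ as in part (1) of the Replacement Lemma, so that $c(f')=c(f)$. Removing the interior of $H$ from $M'$ leaves a manifold homeomorphic to $M_1$. Since $\partial H$ is a level surface, $f'$ restricts to a Morse function on this manifold, of complexity $c(f)-c(f'|H)$. By Lemma~\ref{count}, $c(f'|H) \geq 2g(H)-2=0$. Hence $2g(M_1)-2 \leq c(f)$, as required.
\end{proof}

Lemma~\ref{adapted} provides a function $f$ to which the proposition applies, and the first inequality of Theorem~\ref{MainTheorem} follows. Suppose $g(M_1)=g(M)+1$. Then $Y$ is a union of balls and thrice-punctured 3-spheres, glued along spheres in the pattern of a tree, so $Y=S^3$. Also $M_2$ has no boundary torus other than $T$, since such a torus would give an edge of genus one. Thus $M_2$ is the exterior of the knot $L \subset S^3$. \hfill $\Box$

\subsection{Both sides and Corollary~\ref{SumBound}}

By Theorem~\ref{MainTheorem}, the inequality in Corollary~\ref{SumBound} can fail only if $g(M_1)=g(M_2)=g(M)+1$. Suppose this is the case. Take a single function $f$ as in Lemma~\ref{adapted}, and let $h_1$ and $h_2$ now denote the presentations associated to $M_1$ and $M_2$.

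By Proposition~\ref{precise}, both graphs are trees whose edges have genus zero, so all of their vertices have valence one or three. Such a tree has two more vertices of valence one than of valence three. Counting all critical points, including those on the knots, we get $c(h_1)=c(h_2)=-2$.

A critical circle of $f|T$ gives one critical point of $h_1$ and one of $h_2$. The signs $b$ used in the two constructions are opposite, so one of these points has index 0 or 3 and the other has index 1 or 2. Their contributions cancel. Therefore
$$2g(M)-2=c(f)=c(h_1)+c(h_2)=-4,$$
which is impossible. This proves the inequality. Its sharpness is checked in the next section. \hfill $\Box$

\section{Spheres in Dehn fillings}

We finish by verifying Property R in the cases named in the introduction. We use the following theorem of Gabai \cite[Corollary 8.3]{Gabai}.

\begin{theorem}
\label{PropertyR}
The manifold obtained by zero-framed surgery on a nontrivial knot in $S^3$ is irreducible.
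\end{theorem}

Every other surgery has finite first homology. So the exterior of a nontrivial knot in $S^3$ has Property R.

In the example of Schultens and Weidmann \cite{SW}, $M_2$ is the exterior of a knot with bridge number $n$ and tunnel number $n-1$, and $M_1$ is Seifert fibered over a disk with $n+1 \geq 3$ exceptional fibers. A Dehn filling of $M_1$ is either a connected sum of lens spaces with finite first homology, or is Seifert fibered over the sphere with at least three exceptional fibers and hence irreducible. So both pieces have Property R. Since $g(M_1)=n+1$, $g(M_2)=n$ and $g(M) \leq n$, both equalities claimed in Corollary~\ref{SumBound} hold.

\begin{lemma}
\label{pattern}
Let $K$ be a knot in a solid torus $V$. If $K$ does not lie in a ball in the double of $V$, then no Dehn filling along $\partial V$ of the exterior of $K$ in $V$ contains a nonseparating sphere.
\end{lemma}

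\begin{proof}
Such a filling is the exterior of $K$ in a closed manifold $X$ obtained by attaching a solid torus to $V$. A nonseparating sphere in this exterior is nonseparating in $X$. This forces the meridians of the two solid tori to agree, so $X$ is the double $S^1 \times S^2$ of $V$. Cutting $X$ along the sphere gives $S^2 \times I$. Removing a neighborhood of an $I$-fiber disjoint from $K$ leaves a ball containing $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Satellite}]
Write $E(K)=M_1 \cup_T M_2$, where $T=\partial V$, $M_1=E(J)$, and $M_2$ is the exterior of $K$ in $V$. The torus $T$ is incompressible, because $J$ is nontrivial and $K$ lies in no ball in $V$. By Lemma~\ref{pattern}, $M_2$ has Property R. It has two boundary components, so it is not a knot exterior in $S^3$. Theorem~\ref{MainTheorem} gives $g(E(K)) \geq g(E(J))$, that is, $t(K) \geq t(J)$.

If $K$ has nonzero winding number, then it is homologically nontrivial in the double of $V$, and so lies in no ball there. If $K$ is a Whitehead double, then its lifts to the universal cover $\mathbb{R} \times S^2 \subset S^3$ of the double form a chain in which consecutive components have linking number $\pm 1$. A ball containing $K$ would lift to disjoint balls containing these components, which is impossible.
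\end{proof}

\end{document}
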